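\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{convention}{Convention}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand\qq{{\mathbb{Q}}}
\newcommand\qbar{{\overline{\mathbb{Q}}}}
\newcommand\zz{{\mathbb{Z}}}
\newcommand\rr{{\mathbb{R}}}
\newcommand\cc{{\mathbb{C}}}
\newcommand\nn{{\mathbb{N}}}
\newcommand\ii{\sqrt{-1}}
\newcommand\eps{\varepsilon}

\DeclareMathOperator{\m}{Char}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\alb}{Alb}
\DeclareMathOperator{\aut}{Aut}

\title[Torsion points via absolute values]{Torsion points on cohomology jump loci via absolute values}
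\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that the cohomology jump loci of a compact K\"ahler manifold are finite unions of torsion translates of subtori coming from quotients of the Albanese torus. The proof uses the K\"ahler identities, the flow of a vector field, simplicial approximation and Kronecker's theorem on roots of unity. It needs no Hodge modules, and it assumes neither the projective case nor the linearity of the loci.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a rank one local system on a compact K\"ahler manifold can jump only along very special subvarieties of the space of characters. The final form of this statement is a theorem of Wang \cite{w}. The purpose of this note is to prove that theorem by elementary means.

We begin with the notation. Let $X$ be a compact K\"ahler manifold, and put $\Gamma=H_1(X,\zz)$ and $\m(X)=\homo(\Gamma,\cc^*)$. For $\rho\in\m(X)$, let $L_\rho$ be the rank one local system in which parallel transport along a loop $\gamma$ is multiplication by $\rho(\gamma)$. The cohomology jump loci are
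$$
\Sigma^i_k(X)=\{\rho\in\m(X)\mid \dim H^i(X,L_\rho)\geq k\}.
$$

\begin{convention}
All K\"ahler manifolds, including complex tori, are compact and connected.
\end{convention}

\begin{defn}[\cite{w}]
Let $g\colon X\to T$ be the Albanese map followed by a morphism of complex tori $\alb(X)\to T$, and let $g^\star\colon\m(T)\to\m(X)$ be the pullback. A translate of $g^\star\m(T)$ is a \textbf{linear subvariety} of $\m(X)$. A translate by a torsion point is an \textbf{arithmetic subvariety}.
\end{defn}

The following results preceded Wang's theorem.
\begin{itemize}
\item The components of $\Sigma^i_k(X)$ are linear, by work of Green--Lazarsfeld \cite{gl} and Arapura \cite{a}.
\item They are arithmetic if $X$ is projective. Simpson \cite{si} proved this using transcendental number theory, Pink--Roessler \cite{pr} using reduction modulo $p$, and Schnell \cite{sc} using $D$-modules on abelian varieties.
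\item They are arithmetic if $i=1$, by Campana \cite{c}. Delzant \cite{d} gave another proof, using valuations and actions on trees.
\end{itemize}

Here is the statement that we reprove.

\begin{theorem}[{\cite[Theorem 1.3]{w}}]\label{torsion}
Let $X$ be a compact K\"ahler manifold and let $i,k\in\nn$. Then $\Sigma^i_k(X)$ is a finite union of arithmetic subvarieties.
\end{theorem}

It settles the conjecture of Beauville and Catanese \cite{b} on the sets
$$
\Sigma^{pq}_k(X)=\{E\in\pic^\tau(X)\mid \dim H^q(X,\Omega^p_X\otimes E)\geq k\},
$$
where $\pic^\tau(X)$ is the group of line bundles with torsion first Chern class. We recall the usual deduction \cite{si,w}.

\begin{cor}
Every irreducible component $Y$ of $\Sigma^{pq}_k(X)$ is a torsion translate of a subtorus.
\end{cor}

\begin{proof}
Identify $\pic^\tau(X)$ with the group of unitary characters. By the Hodge decomposition, $\dim H^{p+q}(X,L_\rho)$ is a sum of twisted Hodge numbers, each upper semicontinuous in the analytic Zariski topology. Hence $Y$ is a component of $\Sigma^{p+q}_l(X)\cap\pic^\tau(X)$, where $l$ is the generic value of this sum on $Y$. By Theorem \ref{torsion}, this intersection is a finite union of torsion translates of subtori $g^*\pic^0(T)$.
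\end{proof}

We know of two earlier proofs of Theorem \ref{torsion}: Wang's, and its extension by Pareschi, Popa and Schnell \cite{pps}. Both rely on Saito's decomposition theorem in the K\"ahler setting, on Ueno's description of subvarieties of complex tori, and on Schnell's theorem for Hodge modules on abelian varieties.

Our approach stays on $X$. Recall that holomorphic one-forms on $X$ are closed. For such a form $\omega$, put
$$
\eps_\omega(\gamma)=\exp\Big(\re\int_\gamma\omega\Big),\qquad
\Gamma_\omega=\Big\{\gamma\in\Gamma\;\Big|\;\int_\gamma\omega=0\Big\},\qquad
G_\omega=\homo(\Gamma/\Gamma_\omega,\cc^*).
$$
By Hodge theory, $\omega\mapsto\eps_\omega$ is a bijection from $H^0(X,\Omega^1_X)$ onto $\homo(\Gamma,\rr_{>0})$. Since $\Gamma/\Gamma_\omega$ embeds in $\cc$, it is free. So $G_\omega\subset\m(X)$ is a connected algebraic torus, of positive dimension if $\omega\neq0$.

Call an absolute value $|\cdot|_v$ on the field $\cc$ \textbf{admissible} if it is non-archimedean, or if it is the usual absolute value composed with a field automorphism of $\cc$. We will deduce Theorem \ref{torsion} from the next result.

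\begin{theorem}\label{move}
Let $\rho\in\Sigma^i_k(X)$, let $|\cdot|_v$ be an admissible absolute value, and let $\omega$ be the holomorphic one-form with $|\rho|_v=\eps_\omega$. Then $\rho\, G_\omega\subset\Sigma^i_k(X)$.
\end{theorem}

For example, if $\rho$ is an isolated point, then $\omega=0$ for every $v$, and the values of $\rho$ are roots of unity by Kronecker's theorem. An arbitrary component is treated by applying the same reasoning to a generic point. The archimedean case of Theorem \ref{move} is known and follows from the K\"ahler identities. For the non-archimedean case, we cover $X$ by two open sets: on the first $\omega$ is exact, and the second can be pushed as far as we like in the direction of $\re\omega$. The obstructions to deforming a homology class along $G_\omega$ are carried by the second set. Pushing makes them arbitrarily small, so they vanish.

Several of these ideas come from earlier work. Kronecker's theorem was applied to jump loci in degree one in \cite{b,d}, and to Hodge modules in \cite{sc,pps}. Our proof can be seen as a version of Delzant's strategy that works in all degrees. Valuations are used to relate jump loci to Novikov homology in \cite{ps,ll}. The archimedean step is the scaling of Higgs fields from \cite{s1,a}. The closest antecedent of the non-archimedean step is the holomorphic Morse--Novikov theory of Kontsevich and Soibelman \cite{ks}. They use the absence of saddle connections in generic directions, and they compare global and local Betti cohomology with non-archimedean coefficients. Our covering, and the way we use it, are modelled on Farber's Lusternik--Schnirelman theory of closed one-forms \cite{f,fs}. No result of these papers is assumed below. What we add is a direct proof of the non-archimedean step, for an arbitrary zero locus, and the deduction of the whole of Theorem \ref{torsion} from Theorem \ref{move}.

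\section{Flows of a holomorphic one-form}

In this section we construct the covering. Fix a holomorphic one-form $\omega$ on $X$, and let $Z$ be its zero locus, which may be empty.

\begin{lemma}\label{primitive}
There are an open set $U\supset Z$ and a holomorphic function $f$ on $U$ such that $df=\omega|_U$ and $f|_Z=0$.
\end{lemma}

\begin{proof}
For $z\in Z$, let $f_z$ be the local primitive of $\omega$ that vanishes at $z$. It is constant on the smooth locus of each local irreducible component of $Z$ at $z$. Hence it vanishes on $Z\cap B(z,3r_z)$ for some small geodesic ball $B(z,3r_z)$ on which it is defined. If $B(z',r_{z'})$ meets $B(z,r_z)$ and $r_{z'}\leq r_z$, then $B(z',r_{z'})\subset B(z,3r_z)$. The primitives $f_z$ and $f_{z'}$ agree on $B(z',r_{z'})$, since both vanish at $z'$. So the $f_z$ glue on $U=\bigcup_z B(z,r_z)$.
\end{proof}

\begin{prop}\label{cover}
For every $N>0$, there are an open covering $X=A\cup B$ and a homotopy $h_s\colon X\to X$, $0\leq s\leq 1$, with $h_0=\id$, such that
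\begin{enumerate}
\item the integral of $\omega$ along every loop in $A$ is zero;
\item for every $x\in B$, the integral of $\re\omega$ along the path $s\mapsto h_s(x)$ is greater than $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $U$ and $f$ from Lemma \ref{primitive}. Let $P\subset\cc$ be the set of numbers
$$
\int_c\omega-f(c(1))+f(c(0)),
$$
where $c\colon[0,1]\to X$ is a path with both ends in $U$. Such a number depends only on the class of $c$ in the countable group $H_1(X,U;\zz)$. So $P$ is countable, and we can choose $a\in\rr$ such that the open ray $\rr_{>0}\cdot(1+a\ii)$ misses $P$.

Let $J$ be the complex structure, and let $\xi$ be the vector field dual to $\re\omega$ under the K\"ahler metric. Since $\omega$ is complex linear and $\re\omega(J\xi)=\langle\xi,J\xi\rangle=0$, we have $\omega(\xi)=|\xi|^2$. Therefore
\begin{equation}\label{speed}
\omega(\xi+aJ\xi)=(1+a\ii)\,|\xi|^2.
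\end{equation}
Let $\phi_t$ be the flow of $\xi+aJ\xi$.

\begin{claim}
For every $x\notin Z$, the integral $I=\int_{-\infty}^{\infty}|\xi|^2(\phi_t x)\,dt$ is infinite.
\end{claim}

\begin{proof}[Proof of Claim]
Clearly $I>0$. Suppose that $I$ is finite. As $X$ is compact, the integrand has bounded derivative, so it tends to $0$ as $t\to\pm\infty$. Thus $\phi_t x$ approaches $Z$ in both directions. In particular, there is $t_0>0$ such that $\phi_t x\in U$ for $|t|\geq t_0$, and $f(\phi_t x)\to0$ as $t\to\pm\infty$. Let $c$ be the part of the orbit with $|t|\leq t_0$. Integrating (\ref{speed}) over the whole orbit gives
$$
(1+a\ii)\,I=f(\phi_{-t_0}x)+\int_c\omega-f(\phi_{t_0}x)\in P.
$$
This contradicts the choice of $a$.
\end{proof}

The open sets $V_r=\{x\in X\mid\int_{-r}^{r}|\xi|^2(\phi_t x)\,dt>N\}$ increase with $r>0$. By the claim, they cover the compact set $X\setminus U$. Hence $X=U\cup V_r$ for some $r$. Put
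$$
A=\phi_{-r}(U),\qquad B=\phi_{-r}(V_r),\qquad h_s=\phi_{2rs}.
$$
Every loop in $A$ is homotopic in $X$ to a loop in $U$, which gives (1). Property (2) follows by taking real parts in (\ref{speed}).
\end{proof}

\section{Cohomology jump loci}

This section contains two known properties of the jump loci, with their proofs.

\begin{lemma}\label{rational}
The set $\Sigma^i_k(X)$ is Zariski closed in $\m(X)$ and defined over $\qq$. In particular, it is stable under $\aut(\cc)$, and its irreducible components are defined over $\qbar$.
\end{lemma}

\begin{proof}
Triangulate $X$. The differentials $d^j$ of the simplicial cochain complex of $L_\rho$ are obtained by evaluating at $\rho$ fixed matrices with entries in $\zz[\Gamma]$. The condition $\dim H^i(X,L_\rho)\geq k$ is an upper bound on the rank of $d^{i-1}\oplus d^i$, so it is given by the vanishing of minors.
\end{proof}

The next lemma, and its proof, are the rank one case of an argument of Simpson \cite[Sections 1 and 2]{s1}; see also \cite{a}.

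\begin{lemma}\label{scaling}
Let $u$ be a unitary character and $\omega$ a holomorphic one-form. Then $\dim H^i(X,L_{u\eps_{s\omega}})$ is the same for all $s\in\cc^*$.
\end{lemma}

\begin{proof}
Consider the smooth forms with values in the flat Hermitian line bundle with monodromy $u$, and write its connection as $\partial+\bar\partial$. Put $\theta=-s\omega/2$, acting by the wedge product, and set
$$
D'=\partial+\bar\theta,\qquad D''=\bar\partial+\theta,\qquad D=D'+D''.
$$
Then $(D')^2=(D'')^2=D'D''+D''D'=0$, and $D$ is a flat connection with monodromy $u\eps_{s\omega}$.

The K\"ahler identities read $\partial^*=\ii\,[\Lambda,\bar\partial]$ and $\bar\partial^*=-\ii\,[\Lambda,\partial]$. If $F$ is a local holomorphic primitive of $\theta$, then $\theta=[\partial,F]$ and $\bar\theta=[\bar\partial,\bar F]$ as operators. Hence
$$
\theta^*=[\bar F,\partial^*]=-\ii\,[\Lambda,\bar\theta],\qquad
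\bar\theta^*=[F,\bar\partial^*]=\ii\,[\Lambda,\theta].
$$
Adding, we get $(D')^*=\ii\,[\Lambda,D'']$ and $(D'')^*=-\ii\,[\Lambda,D']$. Exactly as in the untwisted case, these identities give $\Delta_D=2\Delta_{D''}$. The Hodge theorem for elliptic complexes now identifies $H^i(X,L_{u\eps_{s\omega}})$ with the $i$-th cohomology of $D''=\bar\partial-s\omega/2$. Finally, multiplication by $s^p$ on forms of type $(p,q)$ conjugates $\bar\partial-\omega/2$ into $\bar\partial-s\omega/2$.
\end{proof}

\section{Absolute values}

We first prove the non-archimedean case of Theorem \ref{move} along one-parameter subgroups. The two theorems then follow. For $\eta\in\homo(\Gamma,\zz)$ and $a\in\cc^*$, we write $a^\eta$ for the character $\gamma\mapsto a^{\eta(\gamma)}$.

\begin{prop}\label{nonarch}
Let $\rho\in\Sigma^i_k(X)$, and suppose that $|\rho|_v=\eps_\omega$ for a non-archimedean absolute value $|\cdot|_v$. If $\eta\colon\Gamma\to\zz$ is a homomorphism vanishing on $\Gamma_\omega$, then $\rho\, a^\eta\in\Sigma^i_k(X)$ for all $a\in\cc^*$.
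\end{prop}

\begin{proof}
Put $L=L_{\rho^{-1}}$, so that $H_i(X,L)$ is dual to $H^i(X,L_\rho)$. Let $M$ be the local system with stalk $\zz[t^{\pm1}]$ on which $\gamma$ acts by $t^{-\eta(\gamma)}$. For $n\geq1$, put $M_n=M/(t-1)^nM$ and $E_n=L\otimes_\zz M_n$. Then $M_1=\zz$ and $E_1=L$, and we have exact sequences
\begin{equation}\label{ses}
0\longrightarrow E_n\xrightarrow{\;t-1\;}E_{n+1}\longrightarrow L\longrightarrow0.
\end{equation}

\begin{claim}
The connecting maps $\delta\colon H_j(X,L)\to H_{j-1}(X,E_n)$ vanish for all $j$ and $n$.
\end{claim}

\begin{proof}[Proof of Claim]
We first define norms. Since $|\rho|_v=\eps_\omega$, the stalks of $L$ carry norms over $(\cc,|\cdot|_v)$ such that
\begin{equation}\label{transport}
\text{transport along any path $c$ multiplies norms by }\exp\Big(-\re\int_c\omega\Big).
\end{equation}
On a stalk of $E_n$, put $\|\sum_\nu \ell_\nu\otimes m_\nu\|=\max_\nu\|\ell_\nu\|$, where $(m_\nu)$ is a $\zz$-basis of the stalk of $M_n$. The absolute value is ultrametric and is at most $1$ on $\zz$. So this norm does not depend on the basis, it satisfies (\ref{transport}), and
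\begin{equation}\label{integral}
\|\ell\otimes m\|\leq\|\ell\|\quad\text{for every $m$ in the stalk of $M_n$.}
\end{equation}
The injection in (\ref{ses}) is an isometry, because a basis of a stalk of $(t-1)M_{n+1}$ extends to a basis of the stalk of $M_{n+1}$.

For a triangulation of $X$, a simplicial chain with coefficients in $E_n$ is a sum $w=\sum w_\sigma\,\sigma$, where $w_\sigma$ is a section of $E_n$ over the closed simplex $\sigma$. Put $\|w\|=\max_\sigma\max_{x\in\sigma}\|w_\sigma(x)\|$. Subdivision does not increase this norm. By the ultrametric inequality, neither does the boundary operator.

Now fix a triangulation $K$ of $X$ and a cycle $z\in C_j(K,L)$. Fix also a constant $b$ such that $|\re\int_c\omega|\leq b$ for every path $c$ contained in a closed simplex of $K$. Given $N>0$, take $A$, $B$ and $h_s$ from Proposition \ref{cover}. Choose a subdivision $K'$ of $K$ so fine that each of its closed simplices lies in $A$ or in $B$, and that $h_1$ has a simplicial approximation $\psi\colon K'\to K$. Let $z'=\sum z'_\sigma\,\sigma$ be the subdivision of $z$.

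Since $\eta$ vanishes on $\Gamma_\omega$, it vanishes on all loops in $A$. So $M_{n+1}$ has a section $m$ over $A$ that lifts $1\in M_1$. For each simplex $\sigma$ of $K'$, choose a section $m_\sigma$ of $M_{n+1}$ over $\sigma$ that lifts $1$, taking $m_\sigma=m|_\sigma$ whenever $\sigma\subset A$. By the definition of $\delta$, the cycle
$$
w=\partial\Big(\sum_\sigma(z'_\sigma\otimes m_\sigma)\,\sigma\Big)
$$
has coefficients in $E_n\subset E_{n+1}$ and represents $\delta[z]$. By (\ref{integral}), we have $\|w\|\leq\|z\|$. If a $(j-1)$-simplex $\kappa$ of $K'$ is not contained in $B$, then all simplices containing $\kappa$ lie in $A$, and hence $w_\kappa=(\partial z')_\kappa\otimes m=0$. Thus $w$ is supported in $B$.

For each $x\in X$, the points $h_1(x)$ and $\psi(x)$ lie in a common closed simplex of $K$. Following $h_s$ by the straight line homotopy, we get a homotopy from $\id$ to $\psi$. The integral of $\re\omega$ along the track of any point of $B$ exceeds $N-b$. Apply $\psi$ to $w$, transporting the coefficients along the tracks. By homotopy invariance, the resulting cycle $\psi_*w\in C_{j-1}(K,E_n)$ still represents $\delta[z]$. By (\ref{transport}) and the ultrametric inequality,
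$$
\|\psi_*w\|\leq e^{b-N}\|z\|.
$$

Since $K$, $b$ and $z$ do not depend on $N$, the class $\delta[z]$ has arbitrarily small representatives in the fixed finite-dimensional space $C_{j-1}(K,E_n)$. In a suitable basis, the norm on this space is a weighted maximum of the absolute values of the coordinates, so every linear form is bounded. If $\delta[z]$ were nonzero, some linear form would take the value $1$ on all its representatives. This is impossible, so $\delta[z]=0$.
\end{proof}

By the claim and induction on $n$,
\begin{equation}\label{count}
\dim H_i(X,E_n)=n\dim H_i(X,L)\geq nk.
\end{equation}
The complex $C=C_\bullet(K,L\otimes_\zz M)$ consists of finitely generated free modules over the principal ideal domain $\cc[t^{\pm1}]$. Let $r$ be the rank of $H_i(C)$. By the universal coefficient theorem,
$$
\dim H_i(X,E_n)=\dim H_i\big(C/(t-1)^nC\big)=nr+O(1)\quad\text{as }n\to\infty.
$$
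Hence $r\geq k$ by (\ref{count}). For $a\in\cc^*$, the complex $C/(t-a)C$ computes the homology of the dual of $L_{\rho a^\eta}$. The universal coefficient theorem therefore gives
\[
\dim H^i(X,L_{\rho a^\eta})=\dim H_i\big(C/(t-a)C\big)\geq r\geq k.\qedhere
\]
\end{proof}

We will use a standard fact about diagonalizable groups \cite[Section 8]{bo}. The Zariski closure of a subgroup of $\m(X)$ is $\homo(\Gamma/\Gamma_0,\cc^*)$, where $\Gamma_0$ is the common kernel of the characters in the subgroup.

\begin{proof}[Proof of Theorem \ref{move}]
Suppose that $|\cdot|_v$ is non-archimedean. Since $\Gamma/\Gamma_\omega$ is free, every torsion point of $G_\omega$ has the form $a^\eta$ with $\eta$ vanishing on $\Gamma_\omega$. These points are Zariski dense in $G_\omega$, so the assertion follows from Proposition \ref{nonarch}.

Suppose that $|\cdot|_v=|\alpha(\cdot)|$ with $\alpha\in\aut(\cc)$. Since $\alpha$ preserves both $\Sigma^i_k(X)$ and $G_\omega$, we may replace $\rho$ by $\alpha\circ\rho$ and assume that $\alpha=\id$. Then $\rho=u\eps_\omega$ with $u$ unitary. By Lemma \ref{scaling}, the closed set $\Sigma^i_k(X)$ contains $\rho\,\eps_{s\omega}$ for all $s\neq-1$, and hence for all $s\in\cc$. The characters $\eps_{s\omega}$ form a group with common kernel $\Gamma_\omega$, so their Zariski closure is $G_\omega$.
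\end{proof}

\begin{lemma}\label{kronecker}
If $a\in\cc$ satisfies $|a|_v=1$ for every admissible absolute value, then $a$ is a root of unity.
\end{lemma}

\begin{proof}
The group $\aut(\cc)$ acts transitively on the transcendental numbers, and on the conjugates of any algebraic number. So $a$ is algebraic, and all its conjugates have modulus one. Every non-archimedean absolute value of $\qq(a)$ extends to $\cc$, so $a$ is an algebraic integer. By Kronecker's theorem, an algebraic integer whose conjugates all have modulus one is a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
Let $Y$ be an irreducible component of $\Sigma^i_k(X)$. Its stabilizer
$$
S=\{\chi\in\m(X)\mid\chi Y=Y\}
$$
is a closed subgroup, so $S=\homo(\Gamma/\Gamma_0,\cc^*)$ for some subgroup $\Gamma_0\subset\Gamma$. By Lemma \ref{rational}, $Y$ is defined over $\qbar$. Choose a point $\rho\in Y$ outside the countably many proper Zariski closed subsets of $Y$ defined over $\qbar$. In particular, $\rho$ lies on no other component of $\Sigma^i_k(X)$.

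We first show that $Y$ is a torsion translate of $S$. Let $|\cdot|_v$ be admissible, and write $|\rho|_v=\eps_\omega$. Since $G_\omega$ is irreducible, Theorem \ref{move} gives $\rho\,G_\omega\subset Y$. For a torsion point $\zeta\in G_\omega$, the set $Y\cap\zeta^{-1}Y$ is defined over $\qbar$ and contains $\rho$. So it equals $Y$, and $\zeta\in S$. By density, $G_\omega\subset S$, which means that $\Gamma_0\subset\Gamma_\omega$. Hence $|\rho(\gamma)|_v=1$ for all $\gamma\in\Gamma_0$.

As $v$ was arbitrary, Lemma \ref{kronecker} shows that $\rho(\Gamma_0)$ consists of roots of unity. The coset
$$
\rho S=\{\chi\in\m(X)\mid \chi|_{\Gamma_0}=\rho|_{\Gamma_0}\}
$$
is therefore defined over $\qbar$. It is contained in $Y$ and contains $\rho$, so $Y=\rho S$. In particular $S$ is irreducible, so $\Gamma/\Gamma_0$ is free and $\Gamma_0$ has a complement in $\Gamma$. Let $\tau$ be the character equal to $\rho$ on $\Gamma_0$ and trivial on this complement. Then $\tau$ is torsion and $Y=\tau S$.

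It remains to show that $S$ comes from a complex torus. Consider the real vector space
$$
W=\{\omega\in H^0(X,\Omega^1_X)\mid\eps_\omega\in S\}.
$$
The characters $\eps_\omega$ with $\omega\in W$ form the group $\homo(\Gamma/\Gamma_0,\rr_{>0})$, which is Zariski dense in $S$. So for $\omega$ in a nonempty open subset of $W$, the point $\tau\eps_\omega$ lies on no component of $\Sigma^i_k(X)$ other than $Y$. For such $\omega$, Theorem \ref{move} with the usual absolute value gives $\tau\eps_\omega G_\omega\subset\tau S$. Hence $G_\omega\subset S$, and in particular $\ii\,\omega\in W$. A nonempty open subset spans $W$, so $W$ is a complex subspace.

Integration identifies $\Gamma\otimes\rr$ with $H^0(X,\Omega^1_X)^*$. By definition, $W$ is the annihilator of $\Gamma_0\otimes\rr$ under the real part of the natural pairing. Since $W$ is complex, $\Gamma_0\otimes\rr$ is the kernel of the restriction map $H^0(X,\Omega^1_X)^*\to W^*$. Thus the free abelian group $\Gamma/\Gamma_0$ embeds as a lattice in $W^*$, and restriction induces a morphism of complex tori
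$$
\alb(X)\longrightarrow T=W^*/(\Gamma/\Gamma_0).
$$
The composite $g\colon X\to T$ induces the quotient map $\Gamma\to\Gamma/\Gamma_0$ on first homology. Therefore $S=g^\star\m(T)$, and $Y=\tau\cdot g^\star\m(T)$ is an arithmetic subvariety.
\end{proof}

\end{document}
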